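\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\norme}[1]{|\!|\!|#1|\!|\!|}

\title{Pollution error and phase difference of CIP-FEM and other dispersion-corrected methods for Helmholtz equation with high wave number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
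Penalty parameters and modified stencils for the Helmholtz equation are usually chosen to minimize the phase difference $\delta$ on an infinite mesh. We prove that $\delta$ determines the pollution error of the Robin problem on a convex polytope in two and three dimensions. First, for a class of methods of degree $p$ on meshes that are periodic away from the boundary, we prove stability and an $H^1$-error bound of order $(kh)^p+\delta$ whenever $kh+\delta$ is small. Here $k$ is the wave number and $h$ is the mesh size. Second, we show that plane waves attain this bound. As a consequence, the continuous interior penalty finite element method (CIP-FEM) with tuned parameters has pollution error $O(k(kh)^{2p+2})$, instead of the known $O(k(kh)^{2p})$, and the quasi-stabilized nine-point stencil has pollution error $O(k(kh)^6)$. Finally, gradient recovery gives explicit parameters for which the linear CIP-FEM has error $O(kh+k(kh)^4)$ on nonperiodic meshes of $O(h^2)$ approximate parallelograms.
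\end{abstract}

\section{Introduction}
Let $\Om\subset\R^d$, $d=2,3$, be a bounded convex polytope with boundary $\Ga$ and outward unit normal $n$. Our model problem is
\begin{align}
-\Delta u-k^2u&=f\quad\text{in }\Om,\label{pde}\\
\pa_nu+\ii ku&=g\quad\text{on }\Ga.\label{bc}
\end{align}
For sufficiently regular problems, the finite element method (FEM) of degree $p$ satisfies
\begin{equation}\label{old}
\norm{\na(u-u_h)}_{L^2(\Om)}\le C_1(kh)^p+C_2k(kh)^{2p}\qquad\text{if }k(kh)^{2p}\le C_0.
\end{equation}
See \cite{ib97} for one dimension, \cite{w,dw} for two and three dimensions, and \cite{gs,gs2} for general scattering problems. The last term is the pollution error. It has the same order as the \emph{phase difference} $\delta$, the largest deviation from $k$ of the wave number of a discrete plane wave on an infinite periodic mesh \cite{ains}.

Many methods of fixed degree have therefore been designed to make $\delta$ smaller. The quasi-stabilized FEM \cite{bips,bs} achieves $\delta=O(k(kh)^6)$ with a nine-point stencil, and blended quadrature gains two orders for every $p$ \cite{aw}. The CIP-FEM penalizes jumps of normal derivatives. Its linear version on equilateral triangles is used with a parameter close to $-\sqrt3/24$ \cite{w,dw}. For every $p$, Zhou and Wu \cite{zhw} found a parameter with $\delta=O(k(kh)^{2p+2})$ on Cartesian meshes, and they observed numerically that the pollution error gains two orders as well. Parameters for unstructured meshes are computed in \cite{lly}.

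Dispersion analysis involves neither a source nor a boundary, so it does not by itself give an error estimate. In one dimension, the pollution error of the linear CIP-FEM is known to be of the order of the phase difference \cite{bwz}. In two and three dimensions, the estimates for the CIP-FEM \cite{w,zw,dw,lw} do not improve on \eqref{old}, however the parameter is tuned. To our knowledge it has remained open whether tuning reduces the order of the pollution error, and whether the method with the tuned real parameter is stable on the coarser meshes for which it is intended. The results of \cite{ms,pet} remove the pollution in a different way, by letting the degree or the stencil grow with $k$.

In this work we answer both questions. For a class of modified finite element methods on meshes that are periodic away from $\Ga$, we prove
\begin{equation}\label{new}
\norm{\na(u-u_h)}_{L^2(\Om)}\le C_1(kh)^p+C_2\delta\qquad\text{if }kh+\delta\le C_0,
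\end{equation}
together with a matching lower bound in the energy norm. For the tuned CIP-FEM this replaces $2p$ by $2p+2$ in both the bound and the mesh condition of \eqref{old}. For linear elements in the plane, the number of unknowns that guarantees a given accuracy drops from $O(k^3)$ to $O(k^{5/2})$.

Our starting point is the superconvergence analysis of Du, Wu and Zhang \cite{dwz}. They compare the linear finite element solution with an interpolant whose residual cancels between neighboring elements, as in \cite{bx}, and they treat the boundary separately. They also show that the difference between the recovered and the computed gradient is almost free of pollution. They apply recovery after solving, and the pollution remains. We push the cancellation to the order of the phase difference by correcting the interpolant, and we control the boundary part in a weighted norm. We then identify the tuned penalty as minus the square of a superconvergent error estimator, so that recovery enters the method itself. The corrected interpolant is a discrete analogue of the Bloch approximation in homogenization \cite{cov}, and the stability proof is a duality argument in the manner of \cite{sch}. Subtracting a recovery estimator is known to improve eigenvalues \cite{nzz}.

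Section~\ref{pre} introduces the methods and a weighted estimate for the continuous problem. Section~\ref{sup} proves \eqref{new}, and section~\ref{low} proves the lower bound. Section~\ref{rec} treats the tuned methods, and section~\ref{par} removes the periodicity assumption for linear elements.

We write $A\ls B$ for $A\le CB$, and $A\eqsim B$ if $A\ls B\ls A$. Constants depend only on $\Om$, $p$ and the quantities fixed in the assumptions on the mesh and the method. They do not depend on $k$, $h$, $f$ or $g$. We always assume that $k\ge1$ and that $kh$ is below a sufficiently small constant.

\section{Preliminaries}\label{pre}
Functions are complex valued and all forms are \emph{bilinear}: $(u,v)=\int_\Om uv$ and $\langle u,v\rangle=\int_\Ga uv$. Our spaces are closed under conjugation, so this does not change the methods. We write $\norm{\cdot}_j$ and $|\cdot|_j$ for the norm and seminorm of $H^j(\Om)$, and $\norm{\cdot}_\Ga$ for the norm of $L^2(\Ga)$. The sum of the $H^{1/2}$-norms over the facets of $\Om$ is $\norm{\cdot}_{1/2,\Ga}$. Set
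\[
\norm{v}_{r,k,D}^2=\sum_{j=0}^rk^{2-2j}|v|_{H^j(D)}^2,\qquad \norme v=\norm v_{1,k,\Om}.
\]
We assume that $f\in L^2(\Om)$ and $\norm g_{1/2,\Ga}<\infty$. On a convex polytope, every $w\in H^1(\Om)$ for which the right-hand side is finite satisfies \cite{gri,dau}
\begin{equation}\label{H2}
\norm w_2\ls\norm{\Delta w}_0+\norm w_1+\norm{\pa_nw}_{1/2,\Ga}.
\end{equation}
In particular, the solution of \eqref{pde}--\eqref{bc} lies in $H^2(\Om)$.

Let $\T_h$ be a conforming, shape regular mesh of $\Om$, made of simplices or of parallelotopes with diameters $\eqsim h$. Let $V_h$ be the continuous $P_p$ or $Q_p$ Lagrange space, with nodal basis $\varphi_z$ and interpolation operator $I_h$. For $Q_p$ we use Gauss--Lobatto nodes. The union of the elements touching $\tau$ is denoted by $\tilde\tau$. Put
\[
b(u,v)=(\na u,\na v)-k^2(u,v)+\ii k\langle u,v\rangle,\qquad b_h=b+J,\qquad J=\sum_{\tau\in\T_h}J_\tau,
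\]
where the $J_\tau$ are symmetric bilinear forms on $V_h$ that may depend on $k$. The discrete solution $u_h\in V_h$ is defined by
\begin{equation}\label{fem}
b_h(u_h,w)=(f,w)+\langle g,w\rangle\qquad\forall w\in V_h.
\end{equation}
We also write $b_\tau(v,w)=\int_\tau(\na v\cdot\na w-k^2vw)+J_\tau(v,w)$.

\begin{definition}\label{adm}
The form $J$ is \emph{admissible} if, for all $v,w\in V_h$,
\begin{itemize}
\item[(a)] $|J_\tau(v,w)|\ls\norm v_{1,k,\tilde\tau}\norm w_{1,k,\tilde\tau}$;
\item[(b)] $|J_\tau(I_h\phi,w)|\ls(kh)^r\norm\phi_{r+1,k,\tilde\tau}\norm w_{1,k,\tilde\tau}$ for $\phi\in H^{r+1}$ and $1\le r\le p$;
\item[(c)] $\norm{\na v}_0^2+\operatorname{Re}J(v,\bar v)\ge c\norm{\na v}_0^2-Ck^2\norm v_0^2$ with a constant $c>0$.
\end{itemize}
\end{definition}

The CIP-FEM corresponds to
\begin{equation}\label{cip}
J(v,w)=\sum_e\sum_{j=1}^p\gamma_{j,e}h_e^{2j-1}\int_e[\pa_n^jv][\pa_n^jw].
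\end{equation}
Here $e$ runs over the interior faces, $h_e\eqsim h$ is the size of $e$, and $[\cdot]$ is the jump. Half of each face term is assigned to each adjacent element. For bounded parameters, (a) follows from inverse estimates. Condition (b) follows from the Bramble--Hilbert lemma, because polynomials have no jumps. So only (c) restricts the parameters.

Let $t(x)=k\operatorname{dist}(x,\Ga)$ for $x\in\R^d$, and let $S_T=\{x\in\Om:t(x)<T\}$.

\begin{definition}\label{per}
The method satisfies the \emph{periodicity condition} if, after a translation, its mesh and local forms coincide in $\Om\setminus S_1$ with those of a method on $\R^d$ such that
\begin{itemize}
\item[(a)] the mesh is $h\hat\T$, where $\hat\T$ is a fixed mesh invariant under a lattice $\Lambda$;
\item[(b)] the local forms are invariant under $h\Lambda$, and are admissible on compactly supported functions.
\end{itemize}
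For that method we write $b^\infty=\sum_{\tau\in h\hat\T}b_\tau$.
\end{definition}

\begin{remark}
No structure is required within distance $1/k$ of $\Ga$. Any fixed number of irregular element layers may thus be used to fit the boundary.
\end{remark}

A \emph{discrete plane wave} with wave vector $\xi\in\C^d$ is a finite element function $v\ne0$ on $h\hat\T$ such that $v(x+\ell)=e^{\ii\xi\cdot\ell}v(x)$ for $\ell\in h\Lambda$, and $b^\infty(v,\varphi_z)=0$ for all nodes $z$. Lemma~\ref{bloch} shows that for each real unit vector $\theta$ there is exactly one $k_h(\theta)\in\C$ with $|k_h(\theta)-k|<k/2$ such that $k_h(\theta)\theta$ is such a wave vector. The phase difference is
\[
\delta=\sup_{|\theta|=1}|k_h(\theta)-k|.
\]

The Helmholtz problem can amplify a residual by a factor $k$ in the energy norm. We need to exploit the fact that residuals near $\Ga$ are amplified less. Define $\varrho=k^{-1}+(1+t)^{-5}$ and
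\[
\norm v_{r,\pm}^2=\sum_{j=0}^rk^{2-2j}\int\varrho^{\pm1}|\na^jv|^2,
\]
where the integral is over $\Om$, or over $\R^d$ for functions defined there. Then
\begin{equation}\label{rho}
k^{-1}\le\varrho\le2,\qquad|\na\varrho|\le5k\varrho,\qquad\varrho(x)\le(1+k|x-y|)^5\varrho(y).
\end{equation}
Moreover $\varrho\eqsim1$ on $S_6$, and $\norme v\le k^{1/2}\norm v_{1,+}$. The multiplicative trace inequality, applied to $(1-t)_+v$, gives
\begin{equation}\label{trace}
k\norm v_\Ga^2\ls\norm v_{0,k,S_1}\norm v_{1,k,S_1}.
\end{equation}
Let $\phi$ be a Lipschitz function and $\phi_\tau$ its value at a vertex of $\tau$. Comparing nodal values and using an inverse estimate, we get
\begin{equation}\label{comm}
\norm{I_h(\phi v)-\phi_\tau v}_{1,k,\tilde\tau}\ls\norm{\na\phi}_{L^\infty(\tilde\tau)}\norm v_{L^2(\tilde\tau)}\qquad\forall v\in V_h.
\end{equation}
Fix cutoff functions $\zeta_j\in C_c^\infty(\Om)$ with $\zeta_j=0$ on $S_j$, $\zeta_j=1$ on $\Om\setminus S_{j+1}$ and $|\na^m\zeta_j|\ls k^m$.

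Let $\Op(m)$ be the Fourier multiplier on $\R^d$ with symbol $m(\xi/k)$. For a node $z$, let $|v|_{j,z}$ be the maximum of $|\na^jv|$ over the ball of radius $Ch$ about $z$, with a large fixed $C$.

\begin{lemma}\label{mult}
Let $\epsilon\in\{-1,0,1\}$ and $G\in L^2(\R^d)$. Then
\begin{equation}\label{m1}
\int\varrho^\epsilon|\Op(m)G|^2\ls\norm m_{C^{d+3}}^2\int\varrho^\epsilon|G|^2.
\end{equation}
If $m$ is supported in the ball of radius $2$, then for each fixed $j$
\begin{equation}\label{m2}
\sum_zh^d\varrho^\epsilon(z)|\Op(m)G|_{j,z}^2\ls k^{2j}\norm m_{C^{d+3}}^2\int\varrho^\epsilon|G|^2.
\end{equation}
\end{lemma}
\begin{proof}
Rescale lengths by $k$. Take $\psi\in C_c^\infty$ with $\sum_{i\in\mathbb Z^d}\psi(\cdot-i)=1$, and multiply the kernel of $\Op(m)$ by $\psi(\cdot-i)$. The resulting operator has the symbol
\[
m_i(\omega)=(2\pi)^{-d}\int m(\omega-\omega')e^{-\ii i\cdot\omega'}\hat\psi(\omega')\,d\omega'.
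\]
Integration by parts gives $|m_i|\ls(1+|i|)^{-d-3}\norm m_{C^{d+3}}$. This operator moves supports by $i+O(1)$. By \eqref{rho} and Plancherel's theorem on unit cubes, its weighted norm is $\ls(1+|i|)^{5/2}\sup|m_i|$. Summing over $i$ proves \eqref{m1}.

A cube of side $1/k$ contains $O((kh)^{-d})$ nodes. So \eqref{m2} follows from the embedding $H^2\subset L^\infty$ on enlarged cubes and from \eqref{m1} for the symbols $\omega^\beta m(\omega)$, $|\beta|\le j+2$.
\end{proof}

The next lemma refines the classical bound $\norme u\ls\norm f_0+\norm g_\Ga$, and its proof begins with the same Rellich argument (cf.\ \cite{mel}).

\begin{lemma}\label{apriori}
Let $u$ solve \eqref{pde}--\eqref{bc}, and let $D=k^{-2}\norm f_{0,-}+k^{-1/2}\norm g_\Ga$. Then
\[
\norm u_{1,+}\ls D,\qquad\norm u_{2,k,S_5}\ls D+k^{-1}\norm g_{1/2,\Ga}.
\]
\end{lemma}
\begin{proof}
Put $Q=D\norm u_{1,+}+D^2$. Then $\int|f|(|\na u|+k|u|)\ls kQ$ and $\norm f_0\ls kD$. The imaginary part of $b(u,\bar u)=(f,\bar u)+\langle g,\bar u\rangle$ and the boundary condition give
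\[
k^2\norm u_\Ga^2+\norm{\pa_nu}_\Ga^2\ls kQ.
\]
Fix $x_0\in\Om$, so that $(x-x_0)\cdot n\ge c>0$ on $\Ga$. With $Mu=(x-x_0)\cdot\na u+\frac{d-1}2u$, the Rellich identity reads
\[
\norme u^2+\int_\Ga(x-x_0)\cdot n\,\big(|\na u|^2-k^2|u|^2\big)
=2\operatorname{Re}\big((f,\overline{Mu})+\langle\pa_nu,\overline{Mu}\rangle\big).
\]
Young's inequality yields
\begin{equation}\label{rell}
\norme u^2+\norm{\na u}_\Ga^2+k^2\norm u_\Ga^2\ls kQ.
\end{equation}

Next we estimate $u$ near a facet. Choose coordinates in which the facet lies in $\{x_1=0\}$ and $\Om\subset\{x_1>0\}$. For $T\ge1$ let $\lambda=k/T$ and $w=e^{-\lambda x_1}u$. Then
\[
-\Delta w-(k^2+\lambda^2)w-2\lambda\pa_1w=e^{-\lambda x_1}f.
\]
Multiply by $\pa_1\bar w$, integrate over $\Om$ and take the real part. The first two terms give only boundary integrals, which are $O(kQ)$ by \eqref{rell}. Hence
\[
\norm{\pa_1w}_0^2\ls\lambda^{-1}kQ+\lambda^{-2}\norm f_0^2\ls T^2Q.
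\]
Integrating along each line parallel to the $x_1$-axis from the point where it enters $\Om$, we obtain
\[
k^2\int_{\Om\cap\{x_1<1/\lambda\}}|u|^2\ls k^2\lambda^{-1}\norm u_\Ga^2+k^2\lambda^{-2}\norm{\pa_1w}_0^2\ls T^4Q.
\]
These sets, one for each facet, cover $S_T$. Summing over $T=1,2,4,\dots$ with weights $T^{-5}$ and using \eqref{rell}, we get $\norm u_{0,+}^2\ls Q$.

Now test the equation with $\varrho\bar u$ and take the real part. By \eqref{rho},
\[
\int\varrho|\na u|^2\le\norm u_{0,+}^2+5k\int\varrho|\na u||u|+2\int|f||u|+2\norm g_\Ga\norm u_\Ga.
\]
Thus $\norm u_{1,+}^2\ls Q$, which is the first estimate.

For the second, apply \eqref{H2} to $w=(1-\zeta_5)u$. This function satisfies $\pa_nw=g-\ii kw$, $\norm w_1\ls\norm u_{1,k,S_6}$ and $\norm{\Delta w}_0\ls\norm f_0+k\norm u_{1,k,S_6}$.
\end{proof}

\section{The estimate between the finite element solution and a corrected interpolant}\label{sup}
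In this section and the next, $J$ is admissible and the periodicity condition holds. We first construct the corrected interpolant of the plane wave $e_\omega(x)=e^{\ii k\omega\cdot x}$.

\begin{lemma}\label{bloch}
On $\{\omega\in\C^d:|\omega|<3\}$ there are analytic functions $s$ and $m_z$, where $m_z$ depends only on the class of the node $z$ modulo $h\Lambda$, with the following properties.
\begin{itemize}
\item[(a)] $|s|\ls(kh)^p$, $|m_z|\ls(kh)^{p+1}$ and $s(-\omega)=s(\omega)$.
\item[(b)] The function $\Phi_\omega=\sum_z(1+m_z(\omega))e_\omega(z)\varphi_z$ satisfies
\begin{equation}\label{Phi}
b^\infty(\Phi_\omega,w)=k^2\big(\omega\cdot\omega-1+s(\omega)\big)\int e_\omega w
\end{equation}
for all compactly supported finite element functions $w$.
\item[(c)] The number $k_h(\theta)$ is well defined, and $|k_h(\theta)-k|\eqsim k|s(\theta)|$.
\end{itemize}
\end{lemma}
\begin{proof}
Rescale so that $h=1$ and the wave number is $\kappa=kh$. Let $Y$ be a union of elements, one from each class modulo $\Lambda$. Let $\tilde Y$ be the union of their patches, and $b_Y=\sum_{\tau\subset Y}b_\tau$. Put $E_\eta=e^{\ii\eta\cdot x}$, and let $W_\eta$ consist of the finite element functions with $v(x+\ell)=e^{\ii\eta\cdot\ell}v(x)$ for $\ell\in\Lambda$. For $v\in W_\eta$ and compactly supported $w$,
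\begin{equation}\label{fold}
b^\infty(v,w)=b_Y(v,w^\eta),\qquad w^\eta:=\sum_{\ell\in\Lambda}e^{\ii\eta\cdot\ell}w(\cdot+\ell)\in W_{-\eta}.
\end{equation}
Likewise $\int E_\eta w=\int_YE_\eta w^\eta$, and every element of $W_{-\eta}$ has the form $w^\eta$. We seek $(\Phi,\sigma)\in W_\eta\times\C$ with
\begin{equation}\label{cell}
b_Y(\Phi,w)-\sigma\int_YE_\eta w=0\quad\forall w\in W_{-\eta},\qquad\int_Y\Phi E_{-\eta}=|Y|.
\end{equation}
In nodal coordinates this is a square system of fixed size. Its entries are analytic in $\eta$ and uniformly bounded for $|\eta|\le1$.

We claim that its inverse at $\eta=0$ is uniformly bounded. Apply Definition~\ref{adm}(c) to $v\in W_0$ truncated outside a large cube, divide by the volume, and let the cube grow. This gives
\[
\operatorname{Re}b_Y(v,\bar v)\ge c\norm{\na v}_{L^2(Y)}^2-C\kappa^2\norm v_{L^2(Y)}^2.
\]
So $b_Y$ is coercive on the functions of mean zero. For arbitrary right-hand sides in \eqref{cell}, the last equation determines the mean of $\Phi$, the test functions of mean zero determine the rest of $\Phi$, and $w=1$ determines $\sigma$. All three bounds are uniform, which proves the claim. By perturbation, the inverse is analytic and uniformly bounded for $|\eta|<3\kappa$.

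For such $\eta$ put $\sigma_0=\eta\cdot\eta-\kappa^2$. We have $-\Delta E_\eta-\kappa^2E_\eta=\sigma_0E_\eta$ and $\norm{E_\eta}_{p+1,\kappa,\tilde Y}\ls\kappa$. Interpolation estimates and Definition~\ref{adm}(b) give
\[
\Big|b_Y(I_hE_\eta,w)-\sigma_0\int_YE_\eta w\Big|\ls\kappa^{p+1}\norm w_{1,\kappa,\tilde Y}\qquad\forall w\in W_{-\eta}.
\]
Also $I_hE_\eta$ satisfies the constraint in \eqref{cell} up to $O(\kappa^{p+1})$. Therefore $\Phi-I_hE_\eta=O(\kappa^{p+1})$ on $\tilde Y$. Now take $w=I_hE_{-\eta}$ in \eqref{cell} and in the last display. Since $\norm w_{1,\kappa,\tilde Y}\ls\kappa$, we get $|\sigma-\sigma_0|\ls\kappa^{p+2}$.

Set $\eta=\kappa\omega$, $\Phi_\omega=\Phi$ and $s(\omega)=(\sigma-\sigma_0)/\kappa^2$. This proves (b) and the bounds in (a). The function $s$ is even because $\sigma|Y|=b_Y(\Phi_\omega,\Phi_{-\omega})$ and $b_Y$ is symmetric.

Since the system \eqref{cell} is invertible, $W_\eta$ contains a discrete plane wave if and only if $\sigma=0$. By Rouch\'e's theorem, $\mu^2-1+s(\mu\theta)$ has exactly one zero $\mu=k_h(\theta)/k$ in $|\mu-1|<1/2$. Cauchy's estimate gives $|s(\mu\theta)-s(\theta)|\ls\kappa|\mu-1|$. Hence $|\mu-1|\eqsim|s(\theta)|$.
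\end{proof}

We now interpolate a general $u\in H^2(\Om)$. Fix $\chi\in C_c^\infty(\{1/2<|\omega|<2\})$ with $\chi=1$ near the unit sphere. Let $U=\zeta_1u$, extended by zero, and define
\[
\Pi u=I_hu+c_h,\qquad c_h=\sum_{z\in\Om\setminus S_2}\big(\Op(m_z\chi)U\big)(z)\,\varphi_z.
\]

\begin{lemma}\label{res}
Let $1\le r\le p$, $u\in H^{r+1}(\Om)$ and $f=-\Delta u-k^2u$. Put
\[
N_r(u)=\norm u_{1,+}+\norm u_{r+1,k,S_5}+k^{-2}\norm f_{r-1,-}.
\]
Then, for all $w\in V_h$,
\begin{align}
\norm{u-\Pi u}_{1,+}&\ls(kh)^rN_r(u),\label{r1}\\
|b_h(\Pi u,w)-b(u,w)|&\ls\big((kh)^rN_r(u)+\delta\norm u_{1,+}\big)\norm w_{1,+}.\label{r2}
\end{align}
\end{lemma}
\begin{proof}
Let $F=-\Delta U-k^2U=\zeta_1f-2\na\zeta_1\cdot\na u-u\Delta\zeta_1$. The last two terms are supported in $\overline{S_2}$, so
\begin{equation}\label{F}
k^{-2}\norm F_{r-1,-}\ls N_r(u).
\end{equation}
Split $U=v+y$, where
\[
v=\Op(\chi)U,\qquad y=k^{-2}\Op\Big(\frac{1-\chi}{|\omega|^2-1}\Big)F.
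\]
For $|\beta|\le2$, the symbol $\omega^\beta(1-\chi)/(|\omega|^2-1)$ is bounded together with its derivatives. Thus \eqref{m1} gives
\begin{equation}\label{vy}
\norm v_{r+1,+}\ls\norm u_{0,+},\qquad\norm y_{r+1,-}\ls N_r(u).
\end{equation}
Since $u=v+y$ in $\Om\setminus S_2$, we have $\norm u_{r+1,+}\ls N_r(u)$. By Cauchy's estimates, $\norm{m_z\chi}_{C^{d+3}}\ls(kh)^{p+1}$, and there are finitely many classes of nodes. An inverse estimate and \eqref{m2} give
\begin{equation}\label{ch}
\norm{c_h}_{1,+}\ls(kh)^p\norm u_{0,+}.
\end{equation}
These bounds and the local interpolation estimates prove \eqref{r1}.

Denote the residual in \eqref{r2} by $R(w)$. Write $w=w_1+w_2$ with $w_1=I_h(\zeta_3w)$. By \eqref{comm}, $\norm{w_i}_{1,+}\ls\norm w_{1,+}$. As $kh$ is small, the patches meeting the support of $w_2$ lie in $\overline{S_5}$, and those meeting the support of $w_1$ lie in $\Om\setminus S_2$.

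We estimate the boundary part first. Recall that $\varrho\eqsim1$ on $S_5$. Interpolation estimates, Definition~\ref{adm}(a),(b), \eqref{trace} and \eqref{ch} give
\[
|R(w_2)|\ls\big((kh)^r\norm u_{r+1,k,S_5}+\norm{c_h}_{1,+}\big)\norm w_{1,+}\ls(kh)^rN_r(u)\norm w_{1,+}.
\]

The interior part is $R(w_1)=R_y+R_v$, where
\[
R_y=b_h(I_hy,w_1)-b(y,w_1),\qquad R_v=b_h(I_hv+c_h,w_1)-b(v,w_1).
\]
The same local estimates, summed with the weights $\varrho^{-1}$ and $\varrho$, give $|R_y|\ls(kh)^r\norm y_{r+1,-}\norm w_{1,+}$. By \eqref{F} and \eqref{vy}, it remains to prove
\begin{equation}\label{core}
|R_v|\ls\big((kh)^pk^{-2}\norm F_{0,-}+\delta\norm U_{0,+}\big)\norm{w_1}_{1,+}.
\end{equation}

By Fourier inversion, $v=\int e_\omega\nu(\omega)\,d\omega$ with $\nu(\omega)=(k/2\pi)^d\chi(\omega)\hat U(k\omega)$. On the patches in question, $I_hv+c_h=\int\Phi_\omega\nu(\omega)\,d\omega$. Hence \eqref{Phi} gives the exact formula
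\[
R_v=k^2\int\big(\Op(s\chi)U\big)w_1.
\]
Write $s\chi=(|\omega|^2-1)s_1+s_0$, where
\[
s_0(\omega)=\chi(\omega)s(\omega/|\omega|),\qquad s_1(\omega)=\chi(\omega)\frac{s(\omega)-s(\omega/|\omega|)}{|\omega|^2-1}.
\]
By Lemma~\ref{bloch}(c), $|s_0|\ls\delta/k$. By Lemma~\ref{bloch}(a) and Cauchy's estimates, $s_1$ is smooth and $\norm{s_1}_{C^{d+3}}\ls(kh)^p$. We have
\[
k^2\Op(s\chi)U=\Op(s_1)F+k^2\Op(s_0)U.
\]
Applying \eqref{m1} to the first term and Plancherel's theorem to the second, we find
\[
|R_v|\ls(kh)^pk^{-2}\norm F_{0,-}\norm{w_1}_{0,+}+k\delta\norm U_0\norm{w_1}_0.
\]
Since $\varrho\ge1/k$, this implies \eqref{core}.
\end{proof}

For the solution of \eqref{pde}--\eqref{bc} define
\[
C_{u,r}=\sum_{j=0}^{r-1}k^{-j}|f|_j+\norm g_\Ga+k^{1/2}\norm u_{r+1,k,S_5}.
\]
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $J$ be admissible and let the periodicity condition hold. There is a constant $C_0>0$, independent of $k$ and $h$, such that if
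\[
kh+\delta\le C_0,
\]
then \eqref{fem} has a unique solution and $\norme{u_h}\ls\norm f_0+\norm g_\Ga$. If $u\in H^{r+1}(\Om)$ with $1\le r\le p$, then
\begin{equation}\label{err}
\norme{u_h-\Pi u}+\norme{u-u_h}\ls(kh)^rC_{u,r}+\delta\big(\norm f_0+\norm g_\Ga\big).
\end{equation}
\end{theorem}
\begin{proof}
We show that
\begin{equation}\label{infsup}
\norm v_{1,+}\ls B:=\sup_{0\ne w\in V_h}\frac{|b_h(v,w)|}{\norm w_{1,+}}\qquad\forall v\in V_h.
\end{equation}
Put $A=\norm v_{0,+}$, $v'=I_h(\varrho^{1/2}v)$ and $w=I_h(\varrho\bar v)$. By \eqref{rho} and \eqref{comm},
\[
\norm w_{1,+}\ls\norm v_{1,+}\ls\norm{\na v'}_0+A,\qquad k\norm{v'}_0\ls A.
\]
For the same reason, both $b_\tau(v',\overline{v'})$ and $b_\tau(v,w)$ equal
\[
\varrho_\tau b_\tau(v,\bar v)+O\big(\varrho_\tau\norm v_{0,k,\tilde\tau}\norm v_{1,k,\tilde\tau}\big).
\]
Also $k|\langle v,w\rangle|\ls k\norm v_\Ga^2\ls A\norm v_{1,+}$ by \eqref{trace}. Definition~\ref{adm}(c), applied to $v'$, now gives $\norm v_{1,+}^2\ls|b_h(v,w)|+A\norm v_{1,+}$. Hence
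\begin{equation}\label{gard}
\norm v_{1,+}\ls B+A.
\end{equation}

To bound $A$, let $\psi$ solve \eqref{pde}--\eqref{bc} with source $k^2\varrho\bar v$ and zero boundary data. Lemma~\ref{apriori} gives $N_1(\psi)\ls A$, and \eqref{r1} gives $\norm{\Pi\psi}_{1,+}\ls A$. By \eqref{r2} with $r=1$ and the symmetry of $b_h$,
\[
A^2=b(\psi,v)\ls|b_h(v,\Pi\psi)|+(kh+\delta)A\norm v_{1,+}.
\]
So $A\ls B+(kh+\delta)\norm v_{1,+}$. For small $C_0$, this and \eqref{gard} prove \eqref{infsup}.

Unique solvability follows. So does the stability bound, because $\norm w_0+\norm w_\Ga\ls k^{-1/2}\norm w_{1,+}$ and $\norme{u_h}\le k^{1/2}\norm{u_h}_{1,+}$.

Finally, $b_h(u_h,w)=b(u,w)$ for $w\in V_h$. Thus \eqref{infsup} and Lemma~\ref{res} yield
\[
\norm{u_h-\Pi u}_{1,+}+\norm{u-u_h}_{1,+}\ls(kh)^rN_r(u)+\delta\norm u_{1,+}.
\]
Multiply by $k^{1/2}$. Since $\varrho^{-1}\le k$, Lemma~\ref{apriori} gives $k^{1/2}\norm u_{1,+}\ls\norm f_0+\norm g_\Ga$ and $k^{1/2}N_r(u)\ls C_{u,r}$. This proves \eqref{err}.
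\end{proof}

\begin{remark}\label{data}
By Lemma~\ref{apriori},
\[
C_{u,1}\ls\norm f_0+\norm g_\Ga+k^{-1/2}\norm g_{1/2,\Ga}.
\]
So stability and the case $r=1$ need no hypothesis on $u$, for any $p$. For $r>1$, note that $|S_5|\ls1/k$. The last term of $C_{u,r}$ is therefore bounded if $|\na^ju|\ls k^{j-1}$ near $\Ga$ for $j\le r+1$. This is the usual scaling of a wave of unit energy.
\end{remark}

\section{The lower bound for plane waves}\label{low}
Babu\v ska and Sauter \cite{bs} used the phase difference to prove that pollution is unavoidable for nine-point stencils. The next theorem shows, for our class of methods, that neither term of \eqref{err} can be improved.

\begin{theorem}\label{lower}
Let $k$ be sufficiently large, let $\theta$ be a real unit vector, and let $u=e_\theta/k$. Every solution of \eqref{fem} with the data of $u$ satisfies
\[
\norme{u-u_h}\gtrsim(kh)^p+\min\{1,|k_h(\theta)-k|\}.
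\]
If $kh+\delta\le C_0$, then $\sup_\theta\norme{u-u_h}/\norme u\eqsim(kh)^p+\delta$.
\end{theorem}
\begin{proof}
On the reference element, the polynomials $(\theta'\cdot x)^{p+1}$ with $|\theta'|=1$ form a compact set disjoint from $Q_p$. Taylor expansion of $u$ on each element therefore gives $\norm{\na(u-u_h)}_0\gtrsim(kh)^p$.

Fix $\phi\in C_c^\infty(\Om)$ with $\int\phi=1$. For large $k$ it vanishes on $S_3$. Let $w=I_h(\phi\Phi_{-\theta})$. In $\Om\setminus S_2$ let $v=\Phi_\theta/k-u_h$, and put $E=\norm v_{1,k,\Om\setminus S_2}$. Since $f=0$, \eqref{Phi} gives
\[
b^\infty(v,w)=ks(\theta)\int e_\theta w=ks(\theta)\big(1+O(kh)\big).
\]
We have $|\Phi_{-\theta}|\ls1$ and $|\na\Phi_{-\theta}|\ls k$. Using \eqref{comm} twice, and then \eqref{Phi}, we obtain
\[
|b^\infty(v,w)|\ls|b^\infty(I_h(\phi v),\Phi_{-\theta})|+E\ls\big(k|s(\theta)|+1\big)E.
\]
Hence $\min\{1,k|s(\theta)|\}\ls E\ls\norme{u-u_h}+(kh)^p$. The lower bound follows from Lemma~\ref{bloch}(c). The last assertion follows from Theorem~\ref{main}, because $\norme u\eqsim1$ and $C_{u,p}\ls1$.
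\end{proof}

\section{The penalty term as a superconvergent error estimator}\label{rec}
We now bound $\delta$. Consider \eqref{cip} on a periodic mesh with $h=1$ and with parameters independent of $k$. The form $J$ makes sense for piecewise smooth functions, and it vanishes if one argument is smooth. Let $a_h(v,w)=\int\na v\cdot\na w+J(v,w)$, and let $a_Y$ be the contribution of the elements of $Y$. If $q\in P_{p+1}$, then $\varepsilon_q=q-I_hq$ is periodic, because $q(\cdot+\ell)-q\in P_p$.

\begin{lemma}\label{crit}
Suppose that for every $q=(\theta\cdot x)^{p+1}$ with $\theta\in\R^d$,
\begin{itemize}
\item[(i)] $a_h(\varepsilon_q,\varphi_z)=0$ for all nodes $z$;
\item[(ii)] $a_Y(\varepsilon_q,\varepsilon_q)=0$.
\end{itemize}
If $J$ is admissible, then $\delta\ls k(kh)^{2p+2}$.
\end{lemma}

Condition (i) says that the interpolant is superclose. Condition (ii) says that $-J(I_hq,I_hq)$ equals the squared $H^1$-seminorm of the interpolation error on each period.

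\begin{proof}
We use the notation of the proof of Lemma~\ref{bloch}. Let $|\theta|=1$, $E_\pm=e^{\pm\ii\kappa\theta\cdot x}$ and $\varepsilon_\pm=E_\pm-I_hE_\pm$. On each fixed element, together with all derivatives,
\[
\varepsilon_\pm=\frac{(\pm\ii\kappa)^{p+1}}{(p+1)!}\,\varepsilon_q+O(\kappa^{p+2}).
\]
By (i), $b^\infty(I_hE_\pm,\varphi_z)=-b^\infty(\varepsilon_\pm,\varphi_z)=O(\kappa^{p+2})$. Let $\Psi_\pm$ be the multiple of $I_hE_\pm$ that satisfies the constraint in \eqref{cell}; the factor is $1+O(\kappa^{p+1})$. Then $(\Psi_\pm,0)$ solves \eqref{cell} up to $O(\kappa^{p+2})$, so $\Psi_\pm-\Phi_{\pm\theta}=O(\kappa^{p+2})$. Expanding and using \eqref{cell}, we get
\[
b_Y(\Psi_+,\Psi_-)-\kappa^2s(\theta)|Y|=b_Y(\Psi_+-\Phi_\theta,\Psi_--\Phi_{-\theta})=O(\kappa^{2p+4}).
\]
The functions $E_\pm$ solve the Helmholtz equation, so
\[
b_Y(I_hE_+,I_hE_-)=b_Y(\varepsilon_+,\varepsilon_-)=a_Y(\varepsilon_+,\varepsilon_-)+O(\kappa^{2p+4}).
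\]
The quantity $a_Y(\varepsilon_+,\varepsilon_-)$ is an entire function of $\kappa$, and it is even by symmetry. By (ii), its Taylor coefficients vanish up to and including order $2p+2$. Therefore
\begin{equation}\label{sym}
b_Y(I_hE_+,I_hE_-)=O(\kappa^{2p+4})
\end{equation}
uniformly in $\theta$. Thus $|s(\theta)|\ls\kappa^{2p+2}$, and Lemma~\ref{bloch}(c) applies.
\end{proof}

For linear elements in the plane, let $\Om_e=\tau\cup\tau'$ be the union of the two triangles at an interior edge $e$ of length $h_e$. We choose
\begin{equation}\label{gam1}
\gamma_{1,e}=-\frac{|\tau||\tau'|}{3h_e^2|\Om_e|}.
\end{equation}
On equilateral triangles this equals $-\sqrt3/24$. For $Q_p$ elements on squares or cubes of side $h_e=h$, we take the parameter of Zhou and Wu \cite{zhw}:
\begin{equation}\label{gamp}
\gamma_{p,e}=\gamma_*:=-\frac1{2p+1}\Big(\frac{p!}{(2p)!}\Big)^2,\qquad\gamma_{j,e}=0\quad(j<p).
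\end{equation}
The bound on $\delta$ for \eqref{gamp} is theirs; we rederive it for completeness. A triangulation is called \emph{uniform} if every $\Om_e$ is a parallelogram.

\begin{theorem}\label{tuned}
Consider the CIP-FEM in either of the following cases.
\begin{itemize}
\item[(a)] $d=2$, $p=1$, the parameters are \eqref{gam1}, and the mesh is uniform in $\Om\setminus S_1$, with triangles of any fixed shape.
\item[(b)] $d=2$ or $3$, $p\ge1$, the parameters are \eqref{gamp}, and $\Om$ is a box divided into squares or cubes.
\end{itemize}
There is $C_0>0$ such that if $k(kh)^{2p+2}\le C_0$, then $u_h$ exists, is unique, and satisfies $\norme{u_h}\ls\norm f_0+\norm g_\Ga$. If $u\in H^{p+1}(\Om)$, then
\[
\norme{u-u_h}\ls\big((kh)^p+k(kh)^{2p+2}\big)C_{u,p}.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, it suffices to check Definition~\ref{adm}(c) and the two conditions of Lemma~\ref{crit}.

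(a) Define the recovered gradient on an edge by $G_ev=|\Om_e|^{-1}\int_{\Om_e}\na v$. For a boundary edge, $\Om_e$ is the adjacent triangle. On an interior edge $|[\na v]|=|[\pa_nv]|$, and
\[
\int_{\Om_e}|\na v|^2-\frac{|\tau||\tau'|}{|\Om_e|}\,|[\na v]|^2=|\Om_e||G_ev|^2.
\]
Each triangle has three edges, so
\begin{equation}\label{es}
\norm{\na v}_0^2+J(v,\bar v)=\frac13\sum_{\text{all }e}|\Om_e||G_ev|^2.
\end{equation}
The tangential component of $G_ev$ is the derivative of $v$ along $e$. The three tangential derivatives control the gradient on a shape regular triangle. Hence \eqref{es} is $\gtrsim\norm{\na v}_0^2$ on every shape regular mesh.

A uniform mesh has one node per period. Folding as in \eqref{fold} with $\eta=0$ gives $a_h(\varepsilon_q,\varphi_z)=a_Y(\varepsilon_q,1)=0$, which is (i).

Let $x_e$ be the midpoint of $e$. The parallelogram $\Om_e$ is symmetric about $x_e$, so $G_eI_hq=\na q(x_e)$ for every quadratic $q$. Thus $\na\varepsilon_q(x_e)=\pm\frac12[\na I_hq]$ on the two sides of $e$. The edge midpoint rule is exact for quadratics. Summing over the edges of one period, we get
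\[
\int_Y|\na\varepsilon_q|^2=\sum_e\frac{|\Om_e|}{12}|[\na I_hq]|^2=-\sum_e\gamma_{1,e}h_e^2|[\na I_hq]|^2.
\]
This is (ii).

(b) Let $h=1$, and let $L_j$ be the monic Legendre polynomial of degree $j$ on $(0,1)$. Then $\int_0^1L_j^2=(j!)^4/\big((2j+1)((2j)!)^2\big)$. For a polynomial $v$ of degree $p$, the $L_{p-1}$-component of $v'$ gives
\[
\int_0^1|v'|^2\ge\frac1{2p-1}\Big(\frac{(p-1)!}{(2p-2)!}\Big)^2|v^{(p)}|^2=4(4p^2-1)|\gamma_*||v^{(p)}|^2.
\]
Along a row of intervals, the sum of the squared jumps of $v^{(p)}$ is at most four times the sum of its squared values. Integrating over lines parallel to each axis, we obtain $|J(v,\bar v)|\le(4p^2-1)^{-1}\norm{\na v}_0^2$. This proves Definition~\ref{adm}(c).

Modulo $Q_p$ we have $q=\sum_i\theta_i^{p+1}x_i^{p+1}$. Hence $\varepsilon_q=\sum_i\theta_i^{p+1}\pi(x_i)$, where $\pi$ is the periodic extension of the monic polynomial of degree $p+1$ that vanishes at the Gauss--Lobatto nodes. On $(0,1)$ we have $\pi'=(p+1)L_p$. So $\int\na\varepsilon_q\cdot\na\varphi_z=0$ by orthogonality. All jumps of $\pi^{(p)}$ are equal, with modulus $(p+1)!$, while the jumps of $\pa_i^p\varphi_z$ sum to zero along each line in the $x_i$-direction. Thus $J(\varepsilon_q,\varphi_z)=0$, and (i) holds. Finally, $\int_0^1|\pi'|^2=-\gamma_*((p+1)!)^2$, which gives (ii).
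\end{proof}

\begin{remark}
The right-hand side of \eqref{es} is the stiffness form of the edge-based smoothed FEM \cite{lnl}. Our results for \eqref{gam1} are therefore also error estimates for that method.
\end{remark}

Theorem~\ref{main} is not limited to a gain of two orders. For $Q_1$ elements on a rectangle divided into squares of side $h$, let $\kappa=kh$ and
\begin{gather*}
J(v,w)=\beta h^2\sum_\tau\int_\tau\pa_1\pa_2v\;\pa_1\pa_2w+(k^2-\lambda h^{-2})(v,w),\\
\beta=\frac16-\frac{\kappa^2}{180}+O(\kappa^4),\qquad\lambda=\frac{6(1-\cos\kappa)}{2+\cos\kappa}+O(\kappa^8).
\end{gather*}

\begin{theorem}\label{nine}
For this nine-point method there is $C_0>0$ such that if $k(kh)^6\le C_0$, then $u_h$ exists, is unique, and satisfies
\[
\norme{u-u_h}\ls\big(kh+k(kh)^6\big)C_{u,1}.
\]
\end{theorem}
\begin{proof}
The first part of $J$ vanishes on $P_1$, and $\operatorname{Re}\beta>0$. The coefficient of the second part is $O(k^2\kappa^2)$. So $J$ is admissible.

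There is one node per period. Hence $\Phi_{\pm\theta}$ is a multiple of $I_hE_\pm$, and $\kappa^2|s(\theta)|\eqsim|b_Y(I_hE_+,I_hE_-)|$ after rescaling to $h=1$. With $X_i=2-2\cos(\kappa\theta_i)$,
\[
b_Y(I_hE_+,I_hE_-)=X_1+X_2+\big(\beta-\tfrac13\big)X_1X_2-\lambda\big(1-\tfrac{X_1}6\big)\big(1-\tfrac{X_2}6\big).
\]
Up to $O(\kappa^8)$, this symbol equals
\[
\big(1+\tfrac\lambda6\big)\big[X_1+X_2-\tfrac16X_1X_2-(2-2\cos\kappa)\big]+\big(\beta-\tfrac16\big)X_1X_2.
\]
By Taylor expansion, the square bracket is $\kappa^6\theta_1^2\theta_2^2/180+O(\kappa^8)$, and the last term cancels its leading part. Thus $\delta\ls k(kh)^6$, and Theorem~\ref{main} applies.
\end{proof}

Up to normalization, the interior stencil of the quasi-stabilized FEM \cite{bips,bs} is obtained by making this symbol vanish at the angles $\pi/16$ and $3\pi/16$. The values of $X_1X_2$ at these angles differ by an amount $\eqsim\kappa^4$. That choice therefore lies within the freedom allowed for $\beta$ and $\lambda$.

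\section{The linear CIP-FEM on nonperiodic meshes}\label{par}
Following \cite{bx,dwz}, we call $\Om_e$ an $O(h^{1+\alpha})$ approximate parallelogram if the lengths of its opposite sides differ by $O(h^{1+\alpha})$. For example, moving the nodes of a uniform mesh by a fixed $C^2$ diffeomorphism gives $\alpha=1$. Such meshes have no dispersion relation in general, but the cancellation across edges used in \cite{dwz} allows us to keep the argument of section~\ref{sup}.

\begin{theorem}\label{mild}
Let $d=2$, $p=1$ and $0<\alpha\le1$, and use the parameters \eqref{gam1}. Assume that every $\Om_e\subset\Om\setminus S_1$ is an $O(h^{1+\alpha})$ approximate parallelogram. There is $C_0>0$ such that if
\[
\delta_*:=k(kh)^4+k^2h^{1+\alpha}\le C_0,
\]
then $u_h$ exists, is unique, and satisfies $\norme{u-u_h}\ls(kh+\delta_*)C_{u,1}$. In particular, if $\alpha=1$ and $k(kh)^4$ is sufficiently small, then
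\[
\norme{u-u_h}\ls\big(kh+k(kh)^4\big)C_{u,1}.
\]
\end{theorem}
\begin{proof}
The form $J$ is admissible by \eqref{es}. Take $\Pi=I_h$, so that $c_h=0$. In the proofs of Lemma~\ref{res} and Theorem~\ref{main}, periodicity was used only for $c_h$ and for \eqref{core}. It therefore suffices to prove \eqref{core} with $\delta_*$ in place of $\delta$. With $v=\Op(\chi)U$ we have
\[
R_v=\sum_z\big(A_z(v)-k^2B_z(v)\big)w_1(z),
\]
where $A_z(v)=a_h(I_hv-v,\varphi_z)$ and $B_z(v)=(I_hv-v,\varphi_z)$.

We first compare with a uniform mesh near each node $z$ in the support of $w_1$. Each triangle there is within $O(h^{1+\alpha})$ of the reflection of any neighbor in the midpoint of their common edge. Three consecutive angles at a node thus add up to $\pi+O(h^\alpha)$. Since $h$ is small, exactly six triangles meet at each such node. So a fixed number of layers around $z$ becomes uniform after the other nodes are moved by $O(h^{1+\alpha})$.

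Let $\hat A_z$ and $\hat B_z$ be the functionals of that uniform mesh, and let $T_zv$ be the quadratic Taylor polynomial of $v$ at $z$. All four functionals vanish on $P_1$. After scaling to $h=1$, they are Lipschitz functions of the nodes with values in the dual of $C^2$. Therefore
\[
|(A_z-\hat A_z)(v-T_zv)|\ls h^{3+\alpha}|v|_{3,z},\qquad|(B_z-\hat B_z)(v)|\ls h^{4+\alpha}|v|_{2,z}.
\]

By the proof of Theorem~\ref{tuned}(a), $\hat A_z$ vanishes on $P_2$. Both $\hat A_z$ and $\hat B_z$ vanish on functions that are odd about $z$. Taylor expansion gives
\[
\hat A_z(v)=h^4D_4v(z)+O(h^6|v|_{6,z}),\qquad\hat B_z(v)=h^4D_2v(z)+O(h^6|v|_{4,z}).
\]
Here $D_j$ is a homogeneous differential operator of order $j$, whose coefficients depend on $z$ and are uniformly bounded. For $h=1$, \eqref{fold} and \eqref{sym} give
\[
\hat A_z(E_+)-\kappa^2\hat B_z(E_+)=E_+(z)\,b_Y(I_hE_+,I_hE_-)=O(\kappa^6)
\]
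in every direction $\theta$. Comparing the coefficients of $\kappa^4$ shows that $D_4=-D_2\Delta$. Since $-\Delta v-k^2v=\Op(\chi)F$, we conclude that
\begin{equation}\label{nodal}
\begin{split}
|A_z(v)-k^2B_z(v)-A_z(T_zv)|\ls{}&h^4|\Op(\chi)F|_{2,z}+h^6\big(|v|_{6,z}+k^2|v|_{4,z}\big)\\
&+h^{3+\alpha}\big(|v|_{3,z}+k|v|_{2,z}\big).
\end{split}
\end{equation}

We turn to $A_z(T_zv)$, which has to be summed by edges. For a quadratic $q$ and for $w\in V_h$ supported in the support of $w_1$, we have $a_h(I_hq-q,w)=\sum_\tau|\tau|\,\mathbf g_\tau(q)\cdot\na w|_\tau$, where
\[
|\tau|\,\mathbf g_\tau(q)=\int_\tau\na(I_hq-q)+\sum_{e\subset\pa\tau}\gamma_{1,e}h_e^2\big(\na I_hq|_\tau-\na I_hq|_{\tau'}\big).
\]
For an edge $e=[z,z']$, let $\vartheta_e$ and $\vartheta_e'$ be the opposite angles in $\tau$ and $\tau'$. The cotangent formula for linear elements gives
\begin{gather*}
a_h(I_hq-q,w)=\sum_eC_e(q)\big(w(z')-w(z)\big),\\
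C_e(q)=\tfrac12\big(\cot\vartheta_e\,\mathbf g_\tau(q)+\cot\vartheta_e'\,\mathbf g_{\tau'}(q)\big)\cdot(z'-z).
\end{gather*}
The number $C_e(q)$ depends linearly on $\na^2q$ and smoothly on the nodes. On a uniform mesh, reflection in the midpoint of $e$ exchanges $\tau$ and $\tau'$ and preserves $\na^2q$. There $\mathbf g_{\tau'}=-\mathbf g_\tau$ and $\vartheta_e'=\vartheta_e$, so $C_e=0$. On the given mesh it follows that $|C_e(q)|\ls h^{2+\alpha}|\na^2q|$. Consequently,
\begin{equation}\label{edge}
\begin{split}
\Big|\sum_zA_z(T_zv)w_1(z)\Big|&=\Big|\sum_e\big(C_e(T_{z'}v)w_1(z')-C_e(T_zv)w_1(z)\big)\Big|\\
&\ls h^{2+\alpha}\sum_e\big(|v|_{2,z}|w_1(z')-w_1(z)|+h|v|_{3,z}|w_1(z)|\big).
\end{split}
\end{equation}

Multiply \eqref{nodal} by $|w_1(z)|$, sum over $z$ and add \eqref{edge}. Use the Cauchy--Schwarz inequality and \eqref{m2}, with $\epsilon=-1$ for $F$ and $\epsilon=0$ for $U$. The result is
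\[
|R_v|\ls(kh)^2k^{-2}\norm F_{0,-}\norm{w_1}_{0,+}+\big((kh)^4+kh^{1+\alpha}\big)\,k\norm U_0\,\norme{w_1}.
\]
Since $\varrho\ge1/k$, the last term is at most $\delta_*\norm U_{0,+}\norm{w_1}_{1,+}$. This proves \eqref{core}. For $\alpha=1$, the term $k^2h^2$ is absorbed by $kh$.
\end{proof}

\section{Concluding remarks}
For admissible methods on meshes that are periodic away from the boundary, we have shown that (1) the discrete problem is stable when $kh+\delta$ is small, (2) its error is of order $(kh)^p+\delta$ for regular solutions, and (3) plane waves attain this order. A dispersion calculation, together with the conditions of Definition~\ref{adm}, thus gives a sharp error estimate for the boundary value problem. This proves the gain of two orders observed for the tuned CIP-FEM. For linear elements the gain persists on $O(h^2)$ approximate parallelograms.

The proofs use constant coefficients, the Robin condition and the convexity of $\Om$. They do not cover obstacles, perfectly matched layers, or meshes that are unstructured in the interior. We report no computations; numerical evidence for the improved rates can be found in \cite{bips,dw,zhw}.

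\end{document}
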